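\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{microtype}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{D_{\mathrm{tr}}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ii}{\mathrm i}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Approximating the Trace Distance Between \\
  Product Quantum States via the Schwarz Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
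We revisit the problem of approximating
\[
  \D(\rho,\sigma)=\frac12\norm{\rho-\sigma}_1,
  \qquad
  \rho=\bigotimes_{j=1}^n\rho_j,\quad
  \sigma=\bigotimes_{j=1}^n\sigma_j,
\]
from the local density matrices $\rho_j,\sigma_j$.
He, Myrisiotis, Nie, and Wan proved that this can be done within a factor of $4.73$ in deterministic polynomial time.
We give a short, elementary proof of their theorem, with the factor improved to $4$.

The algorithm increases a parameter $s$ until the trace norms of the local matrices $\frac12(\rho_j+\sigma_j)+\frac{\ii s}{2}(\rho_j-\sigma_j)$ add up to about $n+\frac16$, and then returns $3/(8s)$.
The Schwarz lemma bounds the distance from above, and a single product test operator bounds it from below.
No purifications, regularization, convex programming, or inequalities for sums of random variables are needed.
\end{abstract}

\section{Introduction}

The trace distance $\D(\rho,\sigma)=\frac12\norm{\rho-\sigma}_1$ measures how reliably two quantum states can be told apart.
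An observer who receives one of them, chosen by a fair coin, can name it correctly with probability $\frac12(1+\D(\rho,\sigma))$ and no more~\cite{Watrous2018}.
This paper concerns product states
\[
  \rho=\bigotimes_{j=1}^n\rho_j,
  \qquad
  \sigma=\bigotimes_{j=1}^n\sigma_j,
\]
given by their $m\times m$ factors.
Such an input is short, but $\rho-\sigma$ has $m^n$ rows, so its spectrum cannot be computed directly.
Even for diagonal qubit factors, finding the exact distance is $\#\mathsf P$-hard~\cite{BGMMPV2025,HMNW2026}.

He, Myrisiotis, Nie, and Wan~\cite{HMNW2026} showed that the distance can nevertheless be approximated within a factor of $4.73$ in deterministic polynomial time.
Their proof, the only one we know of, has several layers.
Uhlmann-optimal purifications split $\rho-\sigma$ into a first-order operator and a remainder controlled by fidelity.
The norm of that operator is compared with the value of a conic program, by means of duality, dephasing, and an explicit form of the Johnson--Schechtman inequality that rests on the sharp Khintchine inequality.
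Finally, the input is regularized so that the purifications and the program can be computed to certified precision.

We show that these layers can be removed.
The difference $\rho-\sigma$ does not factor, but $\rho$ and $\sigma$ lie on a complex curve of product operators, and on this curve the trace norm does factor.
The rate at which the norm grows along the curve determines the distance up to a constant.

\subsection{Our Results}

Suppose that the real and imaginary parts of all input entries are fractions whose numerators and denominators have at most $B$ bits.

\begin{theorem}[Main theorem, restated as Theorem~\ref{thm:main}]
\label{thm:intro-main}
A rational number $\widehat D$ with
\[
  \frac14\D(\rho,\sigma)\le\widehat D\le4\,\D(\rho,\sigma)
\]
can be computed deterministically in $\poly(n,m,B)$ time.
In particular, $\widehat D=0$ if and only if $\rho=\sigma$.
\end{theorem}

This contains the main theorem of~\cite{HMNW2026}.
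The input model is the same, the local dimension is part of the input, and the factors may be singular and noncommuting.

The algorithm rests on a two-sided inequality.
Write $\ii$ for the imaginary unit, and for $s>0$ define
\begin{equation}
\begin{gathered}
  \omega_j=\frac{\rho_j+\sigma_j}{2},
  \qquad
  \Delta_j=\frac{\rho_j-\sigma_j}{2},\\
  g_j(s)=\norm{\omega_j+\ii s\Delta_j}_1-1,
  \qquad
  G(s)=\sum_{j=1}^n g_j(s).
\end{gathered}
\label{eq:excess}
\end{equation}
Each $g_j(s)$ is nonnegative, because $\omega_j+\ii s\Delta_j$ has trace one.
We call $G(s)$ the \emph{excess} at scale $s$.

\begin{theorem}[Theorems~\ref{thm:upper} and~\ref{thm:lower} combined]
\label{thm:intro-bounds}
For all product states $\rho,\sigma$, all $s\ge1$, and all $0<\gamma\le G(s)$,
\[
  3\gamma-e^{\gamma}\sinh(2\gamma)
  \;\le\; s\,\D(\rho,\sigma)
  \;\le\; e^{2G(s)}.
\]
\end{theorem}

The left side is $\gamma-O(\gamma^2)$ for small $\gamma$.
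So at any scale $s\ge1$ where the excess is a small constant, the distance is of order $1/s$.

\subsection{Technical Overview}

Consider the matrix polynomial
\begin{equation}
  M(z)=\bigotimes_{j=1}^n(\omega_j+z\Delta_j),
  \qquad
  M(1)=\rho,\quad M(-1)=\sigma.
  \label{eq:curve}
\end{equation}
For every complex $z$, its trace norm is a product of $n$ local trace norms.

\paragraph{A small excess forces a small distance.}
The parallelogram law shows that the $j$-th factor of $M(z)$ has trace norm at most $1+2g_j(s)$ on the whole disk $\abs z\le s$.
Hence $\norm{M(z)}_1\le e^{2G(s)}$ on this disk.
By the Schwarz lemma, an analytic function that is bounded on a disk of radius $s$ changes by only $O(1/s)$ between $-1$ and $1$.

\paragraph{A large excess forces a large distance.}
At each site, take a unitary that attains the trace norm of $\omega_j+\ii s\Delta_j$.
Its expectation in $\omega_j$ is within $g_j(s)$ of $1$, and its expectations in $\rho_j$ and $\sigma_j$ differ by about $g_j(s)/s$.
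The imaginary parts of these differences have the same sign at every site, so they add up.
We mix each unitary with the identity to keep the higher-order terms small, and test $\rho-\sigma$ against the tensor product.

\paragraph{Why an imaginary parameter helps.}
For real $d$ and $w>0$, the quantity $\abs{w+\ii sd}-w$ is quadratic in $d$ when $s\abs d\ll w$ and linear in $\abs d$ when $s\abs d\gg w$.
The excess thus treats small and large deviations differently without any optimization.
In~\cite{HMNW2026}, this separation is the task of the conic program.

\subsection{Related Works}

\paragraph{Product quantum states.}
The problem and its first constant-factor solution are due to He, Myrisiotis, Nie, and Wan~\cite{HMNW2026}.
We use none of their lemmas, but two of their ideas reappear here.
One is to pass from matrices to scalars in the eigenbasis of a dual witness.
The other is to bound the relevant scale by a single nonzero entry of some $\rho_j-\sigma_j$.

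\paragraph{Classical product distributions.}
For commuting factors, the problem is to compute the total variation distance between product distributions $\bigotimes_jP_j$ and $\bigotimes_jQ_j$.
This distance has both randomized~\cite{FGJW2023,ABG2026} and deterministic~\cite{FLL2024} approximation schemes.

The work closest to our estimator is that of Avital, Kontorovich, Vershynin, and Zou~\cite{AKVZ2026}.
Let $X_j$ be the function $(P_j-Q_j)/(P_j+Q_j)$ evaluated at a sample from $(P_j+Q_j)/2$.
They prove that the distance is within universal constants of $\min\{1,T\}$, where $T$ solves
\[
  \sum_j\log\mathbb E\sqrt{1+X_j^2/T^2}=\frac12 .
\]
In the commuting case $1+g_j(s)=\mathbb E\sqrt{1+s^2X_j^2}$, so our estimator is a noncommutative version of theirs.
Their proof expands the likelihoods around the midpoint and separates the linear term from the other odd terms, as our lower bound does for the expectations of a test operator.
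It then invokes the Marcinkiewicz--Zygmund inequality and Lata{\l}a's moment theorem~\cite{Latala1997}, and leaves the constants unspecified.
Smirnov~\cite{Smirnov2026} gives another constant-factor formula for Bernoulli products.
His lower bound, like ours, uses a complex-valued product test function.
Neither paper treats noncommuting states, and our proof does not rely on their results.

\paragraph{Complex methods in normed spaces.}
Vector-valued forms of the Schwarz lemma are classical~\cite{Harris1969}.
Estimating $\norm{x+zy}$ as $z$ ranges over a disk is the theme of complex uniform convexity, which Globevnik established for $L_1$~\cite{Globevnik1975}.
Our single-site estimates are in the same spirit, and we prove them directly.

\subsection{Organization}

Section~\ref{sec:prelim} recalls the textbook facts that we use.
Section~\ref{sec:algorithm} presents the algorithm and proves Theorems~\ref{thm:intro-main} and~\ref{thm:intro-bounds}.
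Section~\ref{sec:conclusion} contains closing remarks, and Appendix~\ref{app:missing} supplies a routine numerical step.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Tools for the Trace Norm}

The trace norm $\norm A_1$ of a square complex matrix is the sum of its singular values, and the operator norm $\norm A_{\op}$ is the largest of them.
Both are multiplicative under tensor products.
They satisfy the duality relations
\begin{equation}
  \abs{\Tr(VA)}\le\norm V_{\op}\norm A_1
  \quad\text{for all }V,
  \qquad
  \Tr(UA)=\norm A_1
  \quad\text{for some unitary }U;
  \label{eq:duality}
\end{equation}
see~\cite[Chapter~1]{Watrous2018}.
The following well-known consequence reduces our local estimates to statements about complex numbers.
The matrix in it need not be Hermitian or normal.

\begin{lemma}[Diagonal formula]
\label{lem:diagonal}
For every $A\in\C^{m\times m}$,
\[
  \norm A_1=\max_{(e_k)}\sum_{k=1}^m\abs{\langle e_k|A|e_k\rangle},
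\]
where the maximum ranges over orthonormal bases of $\C^m$.
\end{lemma}

\begin{proof}
For a fixed basis, the sum equals the maximum of $\abs{\Tr(UA)}$ over the unitaries $U$ that are diagonal in that basis.
Every unitary is diagonal in some orthonormal basis, so the claim follows from~\eqref{eq:duality}.
\end{proof}

\subsection{The Schwarz Lemma}

We need only the case of scalar polynomials, which is the maximum modulus principle applied to $\varphi(z)/z$.

\begin{lemma}[Schwarz lemma~\cite{Ahlfors1979}]
\label{lem:schwarz}
Let $s\ge1$, and let $\varphi$ be a complex polynomial with $\varphi(0)=0$ and $\abs{\varphi(z)}\le K$ for all $\abs z\le s$.
Then $\abs{\varphi(1)}\le K/s$.
\end{lemma}

\section{A Factor-Four Approximation Algorithm}
\label{sec:algorithm}

\paragraph{Algorithm construction.}
The procedure has two steps, and Algorithm~\ref{alg:main} specifies it completely.
Running times are measured in bit operations.

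\begin{algorithm}[ht]
\caption{Factor-four approximation of $\D(\rho,\sigma)$}
\label{alg:main}
\begin{algorithmic}[1]
\Require Rational $m\times m$ density matrices $\rho_j,\sigma_j$ for $j=1,\ldots,n$
\If{$\rho_j=\sigma_j$ for all $j$}
  \State \Return $0$
\EndIf
\For{$s=1,\ \frac{15}{14},\ \bigl(\frac{15}{14}\bigr)^2,\ \ldots$}
  \State Compute a rational $\widetilde G$ with $G(s)\le\widetilde G\le G(s)+\frac1{42}$
  \If{$\widetilde G>\frac16$}
    \State \Return $\widehat D=3/(8s)$
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\noindent\underline{\textit{Step 1: zero detection.}}
Compare the local factors entry by entry, and output zero if they all agree.

\vspace{5pt}

\noindent\underline{\textit{Step 2: scale search.}}
Run through the powers $s$ of $15/14$.
At each scale, estimate the $n$ trace norms in~\eqref{eq:excess} from above, each with error at most $1/(42n)$.
Output $3/(8s)$ as soon as the estimated excess is larger than $1/6$.

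\paragraph{Analysis roadmap.}
Section~\ref{sec:computation} bounds the number of rounds and the cost of each.
Section~\ref{sec:local} proves two estimates at a single site, and Section~\ref{sec:global} turns them into the two bounds on the distance.
Section~\ref{sec:overall} inserts the constants.

\subsection{Termination and Local Computations}
\label{sec:computation}

\begin{lemma}
\label{lem:termination}
We have $\rho=\sigma$ if and only if $\rho_j=\sigma_j$ for all $j$.
If $\rho\ne\sigma$, then $G(s)\ge2$ for all $s\ge2^{2B+3}$.
\end{lemma}

\begin{proof}
The first claim holds because $\rho_j$ and $\sigma_j$ are partial traces of $\rho$ and $\sigma$.
For the second, choose $j$ with $\Delta_j\ne0$.
Distinct fractions with $B$-bit denominators differ by at least $2^{-2B}$, so some entry of $\Delta_j$ has modulus at least $2^{-2B-1}$.
Hence $\norm{\Delta_j}_1\ge2^{-2B-1}$, and the triangle inequality gives $G(s)\ge g_j(s)\ge s\norm{\Delta_j}_1-2\ge2$.
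\end{proof}

The only numerical task is to approximate the trace norm of an explicit matrix to additive error.

\begin{lemma}
\label{lem:numerics}
Given an $m\times m$ matrix $A$ whose entries have rational real and imaginary parts of bit length at most $\ell$, and an integer $p\ge1$, one can compute a rational $N$ with $\norm A_1\le N\le\norm A_1+2^{-p}$ deterministically in $\poly(m,\ell,p)$ time.
\end{lemma}

This is standard, and Appendix~\ref{app:missing} includes a short proof.

\subsection{Two Estimates at a Single Site}
\label{sec:local}

\begin{lemma}
\label{lem:local}
Let $\omega$ be a density matrix, let $\Delta$ be Hermitian and traceless, and let $s>0$.
Put $g=\norm{\omega+\ii s\Delta}_1-1$.
\begin{enumerate}
\item[(a)] For every complex $z$ with $\abs z\le s$, we have $\norm{\omega+z\Delta}_1\le1+2g$.
\item[(b)] There is a unitary $U$ with $\Tr\bigl(U(\omega+\ii s\Delta)\bigr)=1+g$ and $\abs{\Tr(U\omega)-1}\le g$.
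\end{enumerate}
\end{lemma}

\begin{proof}
Given an orthonormal basis, let $w_k$ and $d_k$ be the diagonal entries of $\omega$ and $\Delta$, which are real, and put $r_k=\abs{w_k+\ii sd_k}$.
Then
\[
  \sum_kw_k=1,\qquad\sum_kd_k=0,\qquad\sum_kr_k\le1+g,
\]
where the inequality comes from Lemma~\ref{lem:diagonal}.

(a) In any basis, the parallelogram law gives
\[
  \abs{w_k+zd_k}^2+\abs{w_k-zd_k}^2=2\bigl(w_k^2+\abs z^2d_k^2\bigr)\le2r_k^2,
\]
and so $\abs{w_k+zd_k}+\abs{w_k-zd_k}\le2r_k$.
Since $\sum_k\abs{w_k-zd_k}\ge\abs{\sum_k(w_k-zd_k)}=1$, summing over $k$ yields
\[
  \sum_k\abs{w_k+zd_k}\le2(1+g)-1=1+2g.
\]
Now maximize over the basis and apply Lemma~\ref{lem:diagonal}.

(b) By Lemma~\ref{lem:diagonal}, we can choose the basis so that $\sum_kr_k=1+g$.
Write $w_k-\ii sd_k=u_kr_k$ with $\abs{u_k}=1$, and let $U$ be the diagonal unitary with entries $u_k$.
Then $u_k(w_k+\ii sd_k)=r_k$, and summing over $k$ gives the first claim.
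Moreover, $\sum_ku_kr_k=\sum_k(w_k-\ii sd_k)=1$.
As $r_k\ge w_k$, it follows that
\[
  \abs{\Tr(U\omega)-1}
  =\Bigl|\sum_ku_k(w_k-r_k)\Bigr|
  \le\sum_k(r_k-w_k)=g.
  \qedhere
\]
\end{proof}

\subsection{Bounding the Trace Distance by the Excess}
\label{sec:global}

In this subsection the local states are arbitrary density matrices.
Part~(a) of Lemma~\ref{lem:local} leads to the upper bound.

\begin{theorem}[Upper bound]
\label{thm:upper}
For every $s\ge1$,
\[
  \D(\rho,\sigma)\le\frac{e^{2G(s)}}{s}.
\]
\end{theorem}

\begin{proof}
Let $M(z)$ be as in~\eqref{eq:curve}.
For $\abs z\le s$, Lemma~\ref{lem:local}(a) gives
\[
  \norm{M(z)}_1
  =\prod_j\norm{\omega_j+z\Delta_j}_1
  \le\prod_j\bigl(1+2g_j(s)\bigr)
  \le e^{2G(s)}.
\]
Choose a unitary $W$ with $\Tr(W(\rho-\sigma))=\norm{\rho-\sigma}_1$, and set
\[
  \varphi(z)=\frac12\Tr\bigl(W(M(z)-M(-z))\bigr).
\]
This polynomial satisfies $\varphi(0)=0$ and $\varphi(1)=\D(\rho,\sigma)$.
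By~\eqref{eq:duality}, $\abs{\varphi(z)}\le e^{2G(s)}$ for $\abs z\le s$.
Lemma~\ref{lem:schwarz} completes the proof.
\end{proof}

Part~(b) provides the test operator for the lower bound.

\begin{theorem}[Lower bound]
\label{thm:lower}
For every $s\ge1$ and every $0<\gamma\le G(s)$,
\[
  \D(\rho,\sigma)\ge\frac{3\gamma-e^{\gamma}\sinh(2\gamma)}{s}.
\]
\end{theorem}

\begin{proof}
Abbreviate $g_j=g_j(s)$, and let $U_j$ be the unitary that Lemma~\ref{lem:local}(b) gives at site $j$.
Put $\lambda=\gamma/G(s)\in(0,1]$ and
\[
  V_j=(1-\lambda)I+\lambda U_j,
  \qquad
  a_j=\Tr(V_j\omega_j)-1,
  \qquad
  b_j=\Tr(V_j\Delta_j).
\]
Since $\norm{V_j}_{\op}\le1$, we have $\abs{1+a_j}\le1$, and hence $\operatorname{Re}a_j\le0$.
Also $a_j=\lambda(\Tr(U_j\omega_j)-1)$ and $b_j=\lambda\Tr(U_j\Delta_j)$, so Lemma~\ref{lem:local}(b) says that
\[
  \ii sb_j=\lambda g_j-a_j,
  \qquad
  \abs{a_j}\le\lambda g_j.
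\]
Summing over $j$ and using $\sum_j\lambda g_j=\gamma$, we obtain
\begin{equation}
  \sum_j\abs{a_j}\le\gamma,
  \qquad
  \sum_j\abs{b_j}\le\frac{2\gamma}{s},
  \qquad
  \Bigl|\sum_jb_j\Bigr|
  \ge\frac1s\operatorname{Re}\Bigl(\gamma-\sum_ja_j\Bigr)
  \ge\frac{\gamma}{s}.
  \label{eq:three-sums}
\end{equation}

Let $V=\bigotimes_jV_j$.
Because $\rho_j=\omega_j+\Delta_j$ and $\sigma_j=\omega_j-\Delta_j$,
\[
  \frac12\Tr\bigl(V(\rho-\sigma)\bigr)
  =\frac12\Bigl(\prod_j(1+a_j+b_j)-\prod_j(1+a_j-b_j)\Bigr)
  =\sum_{S,T}\ \prod_{j\in S}a_j\prod_{j\in T}b_j,
\]
where the sum runs over disjoint sets $S,T\subseteq\{1,\ldots,n\}$ with $\abs T$ odd.
Group the terms by $(p,q)=(\abs S,\abs T)$.
The group $(0,1)$ contributes exactly $\sum_jb_j$.
By~\eqref{eq:three-sums} and $s,q\ge1$, the group $(p,q)$ contributes at most
\[
  \frac{\bigl(\sum_j\abs{a_j}\bigr)^p}{p!}\cdot
  \frac{\bigl(\sum_j\abs{b_j}\bigr)^q}{q!}
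  \le\frac1s\cdot\frac{\gamma^p}{p!}\cdot\frac{(2\gamma)^q}{q!}
\]
in absolute value.
Over all $p\ge0$ and odd $q$ with $(p,q)\ne(0,1)$, these bounds add up to $(e^\gamma\sinh(2\gamma)-2\gamma)/s$.
Since $\norm V_{\op}\le1$, we conclude that
\begin{equation}
  \D(\rho,\sigma)
  \ge\frac12\abs{\Tr\bigl(V(\rho-\sigma)\bigr)}
  \ge\frac{\gamma}{s}-\frac{e^\gamma\sinh(2\gamma)-2\gamma}{s},
  \label{eq:test}
\end{equation}
which is the stated bound.
\end{proof}

\subsection{Overall Guarantee}
\label{sec:overall}

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg:main} is deterministic, takes $\poly(n,m,B)$ time, and returns a rational $\widehat D$ with
\[
  \frac14\D(\rho,\sigma)\le\widehat D\le4\,\D(\rho,\sigma).
\]
In particular, $\widehat D=0$ if and only if $\rho=\sigma$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:termination}, Step~1 returns zero precisely when $\rho=\sigma$.
Assume from now on that $\rho\ne\sigma$.

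\vspace{5pt}

\noindent\underline{\textit{Running time.}}
By Lemma~\ref{lem:termination}, the search stops within $O(B)$ rounds, so every scale it visits has bit length $O(B)$.
Each round calls Lemma~\ref{lem:numerics} $n$ times, with $\ell=O(B)$ and $p=\lceil\log_2(42n)\rceil$.
The total time is therefore $\poly(n,m,B)$.

\vspace{5pt}

\noindent\underline{\textit{The output is not too large.}}
Let $s$ be the final scale, so that $\widehat D=3/(8s)$.
The stopping rule gives $G(s)>\frac16-\frac1{42}=\frac17$.
Apply Theorem~\ref{thm:lower} with $\gamma=\frac17$.
Since $e^{1/7}\sinh(2/7)<1.154\cdot0.29<\frac{75}{224}$,
\[
  \D(\rho,\sigma)
  \ge\frac1s\Bigl(\frac37-\frac{75}{224}\Bigr)
  =\frac{3}{32s}
  =\frac{\widehat D}{4}.
\]

\noindent\underline{\textit{The output is not too small.}}
If $s=1$, then $\D(\rho,\sigma)\le1<4\widehat D$.
Otherwise the search passed the scale $s'=14s/15\ge1$ without stopping, so $G(s')\le\frac16$.
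Since $e^{1/3}<\frac75$, Theorem~\ref{thm:upper} gives
\[
  \D(\rho,\sigma)
  \le\frac75\cdot\frac{15}{14s}
  =\frac{3}{2s}
  =4\widehat D.
  \qedhere
\]
\end{proof}

\begin{remark}[Local measurements]
\label{rem:local}
The operator $V$ in~\eqref{eq:test} is diagonal in a product basis, with entries of modulus at most one.
If $P$ and $Q$ are the outcome distributions of $\rho$ and $\sigma$ in that basis, then $\TV(P,Q)\ge\frac12\abs{\Tr(V(\rho-\sigma))}$.
At the final scale, with $\gamma=\frac17$, this gives $\TV(P,Q)\ge3/(32s)\ge\D(\rho,\sigma)/16$.
Thus a nonadaptive measurement of the individual sites achieves at least $1/16$ of the optimal bias.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We reproved the approximation theorem of~\cite{HMNW2026}, with the factor $4$ in place of $4.73$.
The algorithm evaluates $O(nB)$ trace norms of $m\times m$ matrices, each to additive error $1/(42n)$.
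Its analysis consists of one single-site lemma, the Schwarz lemma, and the expansion of a product of scalars.
We have not optimized the constants.
The argument does not give a $(1+\varepsilon)$-approximation, so the question from~\cite{HMNW2026} of an approximation scheme for noncommuting product states is not settled here.

\appendix

\section{Missing Proof in
  \texorpdfstring{Section~\ref{sec:algorithm}}{Section 3}}
\label{app:missing}

We use two classical facts.
First, the characteristic polynomial of a matrix over $\mathbb Q(\ii)$ can be computed exactly in deterministic polynomial time~\cite{Berkowitz1984}.
Second, Descartes' rule of signs is exact for a real polynomial whose roots are all real: the number of positive roots, counted with multiplicity, equals the number of sign changes in the sequence of nonzero coefficients~\cite[Section~2.2]{BPR2006}.

\begin{proof}[Proof of Lemma~\ref{lem:numerics}]
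Compute $\chi(x)=\det(xI-A^*A)$.
Its coefficients are rational, and its roots are the squares of the singular values of $A$.
For rational $t\ge0$, the number of singular values larger than $t$ is therefore the number of sign changes in the coefficients of $\chi(x+t^2)$.
So we can decide exactly, in polynomial time, whether the $k$-th largest singular value exceeds $t$.
All singular values lie in $[0,m2^{\ell+1}]$.
For each $k$, a bisection with $O(\ell+p+\log m)$ steps encloses the $k$-th largest in an interval of length at most $2^{-p}/m$.
Let $N$ be the sum of the right endpoints of these $m$ intervals.
\end{proof}

\end{document}
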